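\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\E{{\mathcal E}}
\def\ovl{\overleftarrow}
\def\hS{\widehat S_L}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Prime ends of embeddings of tent inverse limits]{Prime ends of non-standard planar embeddings of tent inverse limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 37E10, 54F15}
\keywords{tent map, inverse limit space, planar embedding, prime end}

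\begin{abstract}
We determine the prime ends and the accessible points of all planar embeddings of tent inverse limit cores in the family introduced by Anu\v{s}i\'c, Bruin and \v{C}in\v{c}, for every slope in $(\sqrt2,2)$. Such a description was known only for the two standard embeddings. For almost every slope we show that every non-empty closed subset of the circle occurs, up to a homeomorphism of the circle, as the set of prime ends whose impression is the whole core. The number of fully accessible dense arc-components takes each of the values $0,1,2,\ldots,\aleph_0$, and prime ends of the fourth kind occur. For these slopes this answers two questions of Anu\v{s}i\'c and \v{C}in\v{c}.
\end{abstract}

\maketitle

\section{Introduction}

The position of a continuum in the plane is reflected in its accessible points and, more finely, in its prime ends. A chainable continuum always has a planar embedding \cite{Bing}, and it may have very different ones. Lewis \cite{Lew} embedded the pseudo-arc with any given finite number of accessible composants, and also with no two accessible points in one composant. Ammerlaan, Anu\v{s}i\'c and Hoehn \cite{AAH} proved that any given point of a chainable continuum can be made accessible, and Anu\v{s}i\'c and Hoehn \cite{AH} did the same for countable sets under conditions on the bonding maps. The converse task, to find all accessible points and prime ends of a given embedding, has been carried out in few cases.

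Inverse limits of tent maps have two \emph{standard embeddings}, due to Brucks \& Diamond \cite{BrDi} and to Bruin \cite{Br}. Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite{ABC} placed them in an uncountable family $\E$ of embeddings $\phi_L$, indexed by left-infinite sequences $L$. Boyland, de Carvalho and Hall \cite{BCH} found the prime ends of the Brucks-Diamond embedding. Anu\v{s}i\'c and \v{C}in\v{c} \cite{AC} characterized the accessible points and prime ends of both standard embeddings. For the rest of $\E$ they obtained partial results, mostly for finite critical orbits. They asked whether a tent inverse limit core can be embedded with a prime end of the fourth kind \cite[Section 6]{AC}, and whether a non-standard $\E$-embedding can have more than four fully accessible dense arc-components \cite[Section 11]{AC}. (The fourth kind prime ends found in \cite{BCH} belong to renormalizable unimodal maps, not to tent maps.)

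In this paper we extend the characterization from the two standard embeddings to the whole family, with no condition on the critical orbit. Our starting point is the idea from \cite{BCH} of identifying prime ends with backward orbits of the \emph{outside map} of de Carvalho \& Hall \cite{CH}. The proofs in \cite{BCH} take place in a sphere on which the shift acts as a homeomorphism, and no such action exists for a non-standard $\E$-embedding \cite[Section 10]{AC}. We use a nested sequence of discs instead, and compose the outside map with its mirror image in the order prescribed by $L$.

Let $T=T_s$, $T(t)=\min\{st,s(1-t)\}$, be the tent map with slope $s\in(\sqrt2,2)$ and critical point $c=\frac12$. (For $s=2$ see \cite[Section 7]{AC}.) Put
$$b=T(c),\qquad a=T^2(c),\qquad v=T^3(c),\qquad \hat a=1-a,\qquad I=[a,b].$$
Then $a<v<\hat a<b$ and $T(a)=T(\hat a)=v$. The \emph{core} is
$$X'=\{(x_n)_{n\geq0}: x_n\in I,\ T(x_{n+1})=x_n\},$$
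with projections $\pi_n(x)=x_n$. It is an indecomposable chainable continuum, and every non-degenerate subinterval of $I$ is mapped onto $I$ by an iterate of $T$. The \emph{composant} of $x$ is the union of the proper subcontinua containing $x$. A point of an embedded copy of $X'$ is \emph{accessible} if some planar arc meets that copy only in this point. A set is \emph{fully accessible} if all its points are accessible. A \emph{line} is a continuous injective image of $\R$.

In Sections~\ref{sec:embed} and~\ref{sec:circle} we recall the embeddings and describe their neighbourhoods by circle maps. Section~\ref{sec:prime} contains the main result, Theorem~\ref{thm:main}, which gives the principal set and the impression of every prime end of every $\phi_L(X')$. In Section~\ref{sec:access} we read off the accessible points. If $v$ is not a limit from the right of its own orbit, which covers all finite critical orbits, then accessibility is a parity condition on the itinerary (Corollary~\ref{cor:access}).

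In Section~\ref{sec:typical} we prove a recurrence property for Lebesgue almost every slope, and in Section~\ref{sec:prescribe} we use it to answer both questions affirmatively for these slopes. The prime ends with impression $X'$ can form an arbitrary non-empty closed subset of the circle, with a fully accessible dense line for each complementary interval (Theorem~\ref{thm:realize}). There are also prime ends of the fourth kind (Theorem~\ref{thm:fourth}). Both statements fail when the critical orbit is finite. The second question was also asked specifically for periodic $c$. In that case we obtain arbitrarily many such arc-components only with a non-admissible $L$ (Example~\ref{ex:many}), and the case of admissible $L$ remains open.

\section{Construction of the embeddings}\label{sec:embed}

An \emph{itinerary} of $x\in X'$ is a sequence $\ovl w=\ldots w_2w_1$ of zeros and ones with $w_n=0$ if $x_n<c$ and $w_n=1$ if $x_n>c$. A sequence $\ovl w$ is \emph{admissible} if each word $w_n\ldots w_1$ is the itinerary of a lap (maximal interval of monotonicity) of $T^n|_I$. Its \emph{basic arc} $A(\ovl w)$ consists of the points $x$ with $x_n$ in that lap for every $n$.

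Fix any $L=\ldots l_2l_1\in\{0,1\}^\infty$ and put $\lambda_n=(-1)^{l_1+\dots+l_n}$. Following \cite{ABC} and \cite[Section 3]{AC}, draw $A(\ovl w)$ as the horizontal segment $\pi_0(A(\ovl w))\times\{\psi_L(\ovl w)\}$, where
\begin{equation}\label{eq:psi}
\psi_L(\ovl w)=\frac12+\sum_{i\geq1}\lambda_i(-1)^{w_1+\dots+w_i}3^{-i}.
\end{equation}
Whenever the ends of two segments represent the same point of $X'$, join them by a semi-circle. Denote the resulting figure by $K$. Collapsing each semi-circle to a point turns the plane into a plane and $K$ into the embedded core $\phi_L(X')$. The standard embeddings correspond to $L=0^\infty1$ and $L=1^\infty$. The non-standard $\E$-embeddings of \cite{AC} correspond to admissible $L$ which are not eventually constant. We do not assume that $L$ is admissible unless we say so.

We approximate $K$ by arcs. For each lap of $T^n|_I$, with itinerary $w_n\ldots w_1$, draw its image under $T^n$ at the height obtained by truncating the sum in \eqref{eq:psi} at $i=n$. Join the segments of consecutive laps by semi-circles, and call the result $\Gamma_n$. Then $\Gamma_n\to K$ in the Hausdorff metric. Let $g_n\colon\Gamma_n\to I$ be the appropriate branch of $T^{-n}$ on each segment and constant on each semi-circle. Orient $\Gamma_n$ so that $g_n$ is non-decreasing, and call its left side $+$ and its right side $-$.

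The segment with itinerary $w_n\ldots w_1$ has left normal $(0,(-1)^{w_1+\dots+w_n})$. By \eqref{eq:psi}, the segment with itinerary $w_{n+1}w_n\ldots w_1$ therefore lies on its side $(-1)^{w_{n+1}}\lambda_{n+1}$, at distance $3^{-n-1}$. So $\Gamma_{n+1}$ is part of the closed curve $\Delta_n$ parallel to $\Gamma_n$ at that distance. It starts over $v$ on the side $\lambda_{n+1}$, goes round the end of $\Gamma_n$ over $b$, and returns on the other side as far as $a$.

By a \emph{normal} of an arc at a point $e$ we mean a segment starting at $e$ which is perpendicular to the arc or, if $e$ is an endpoint, makes an angle of at least $\pi/2$ with it.

\begin{lemma}\label{lem:normals}
$\Gamma_n$ is a $C^1$ arc, and its normals of length less than $3^{-n}$ at different points are disjoint.
\end{lemma}
\begin{proof}
This is clear for the segment $\Gamma_0$. Assume it for $n$ and put $\delta=3^{-n-1}$. Then $\Delta_n$ is a $C^1$ simple closed curve. Its normals of length less than $\delta$ are parts of normals of $\Gamma_n$, so those at different points are disjoint. Let $U$ be the open disc of radius $\delta$ about a point $p$. The squared distance to $p$ has at most one critical point on $\Delta_n\cap U$, so this set is connected. The arc $\Cl(\Delta_n\setminus\Gamma_{n+1})$ has diameter at least $2\delta$ and is not contained in $U$. Hence $\Gamma_{n+1}\cap U$ is connected too. On it the distance to $p$ is strictly monotone on each side of its minimum, and only the point of minimum can have a normal through $p$.
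\end{proof}

\section{Circle maps and neighbourhoods of the embedded core}\label{sec:circle}

Let $S$ be the circle obtained from $I\times\{+,-\}$ by identifying $(a,+)$ with $(a,-)$ and $(b,+)$ with $(b,-)$. Let $\tau\colon S\to I$ be the projection.

\begin{definition}
For $\lambda=\pm$ define $B_\lambda\colon S\to S$ by
$$B_\lambda(t,\lambda)=\begin{cases}(T(t),\lambda),&t\leq c,\\ (T(t),-\lambda),&t\geq c,\end{cases}
\qquad
B_\lambda(t,-\lambda)=\begin{cases}(v,\lambda),&t\leq\hat a,\\ (T(t),\lambda),&t\geq\hat a.\end{cases}$$
The arc $E_\lambda=[a,\hat a]\times\{-\lambda\}$ is the \emph{plateau} of $B_\lambda$. For $m\leq n$ write $B_{m,n}=B_{\lambda_{m+1}}\circ\dots\circ B_{\lambda_n}$.
\end{definition}

These are the outside map of \cite{CH,BCH} and its mirror image. Each is a continuous monotone map of degree one, which collapses its plateau and elsewhere multiplies length by $s$. Outside $\Int E_\lambda$ we have $\tau\circ B_\lambda=T\circ\tau$. A point $t\in I$ is \emph{regular} if it is not in the grand orbit of $c$, and $u\in S$ is regular if $\tau(u)$ is. All but countably many points are regular. A regular point of $S$ has exactly one preimage under $B_\lambda$, which is regular and not in $E_\lambda$.

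From now on we identify $X'$ with $\phi_L(X')$.

\begin{proposition}\label{prop:discs}
There are closed discs $D_n$ with $D_{n+1}\subset\Int D_n$ and $\bigcap_n D_n=X'$, continuous extensions $\pi_n\colon D_n\to I$ of the projections, continuous maps $h_n\colon D_n\setminus X'\to S$, and relatively open subsets $C_n$ of the annuli $A_n=D_n\setminus\Int D_{n+1}$, with the following properties. Write $\lambda=\lambda_{n+1}$.
\begin{itemize}
\item[(a)] $\pi_n=T\circ\pi_{n+1}$ on $D_{n+1}$, and $h_n=B_\lambda\circ h_{n+1}$ on $D_{n+1}\setminus X'$.
\item[(b)] $h_n$ maps $\partial D_n$ monotonically onto $S$, and $\pi_n=\tau\circ h_n$ on the set $A_n\setminus C_n$, which contains $\partial D_n$.
\item[(c)] $h_n=(v,\lambda)$ on $C_n$, and $\pi_n=v$ on the boundary of $C_n$ in $A_n$. A point $z\in\partial D_{n+1}$ lies in $C_n$ if and only if $h_{n+1}(z)\in\Int E_\lambda$.
\item[(d)] For regular $u\in S$, the set $A_n\cap h_n^{-1}(u)$ is an arc from $\partial D_n$ to $\partial D_{n+1}$ which meets $\partial A_n$ only in its endpoints.
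\item[(e)] Points $z\in\partial D_n$ and $z'\in\partial D_{n+1}$ with $h_n(z)=h_n(z')$ are joined by a path in $A_n$ on which $h_n$ is constant and $\pi_n$ is monotone.
\end{itemize}
\end{proposition}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.2]
\draw (0,6)--(40,6) arc(90:-90:6)--(0,-6) arc(270:90:6);
\filldraw[fill=black!12] (14,5)--(40,5) arc(90:-90:5)--(0,-5) arc(270:90:2)--(40,-1) arc(-90:90:1)--(14,1)--cycle;
\draw[thick] (14,3)--(40,3) arc(90:-90:3)--(0,-3);
\draw[dotted] (14,5) arc(90:270:2);
\draw[dashed] (0,0)--(40,0);
\node at (0,-8){$a$}; \node at (14,-8){$v$}; \node at (40,-8){$b$};
\end{tikzpicture}
\caption{The disc $D_n$ for $\lambda=+$, drawn with $\Gamma_n$ (dashed) straightened. The thick arc is $\Gamma_{n+1}$, the shaded set is $D'$, and $C'$ is the slit between its two legs.}
\label{fig:discs}
\end{figure}

\begin{proof}
We first work in the plane containing $K$. Let $D_n$ be the closed $\frac23\,3^{-n}$-neighbourhood of $\Gamma_n$. By Lemma~\ref{lem:normals} it is a disc, made of rectangles, half-annuli and two half-discs. We have $D_{n+1}\subset\Int D_n$ and $\bigcap_n D_n=K$. Let $p_n\colon D_n\to I$ be the nearest point retraction to $\Gamma_n$ followed by $g_n$. Along a path of length $\ell$ it changes by at most $s^{-n}\ell$. A point of $K$ which represents $x\in X'$ lies on a normal of length at most $\frac12 3^{-n}$ at a point of $g_n^{-1}(x_n)$, so $p_n=x_n$ there. For $z\in\partial D_n$ let $h_n(z)=(p_n(z),e)$, where $e$ is the side of $\Gamma_n$ on which $z$ lies.

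By symmetry let $\lambda=+$. We measure lengths in units of $3^{-n-2}$ and let $\rho$ be the signed distance from $\Gamma_n$. Remove from $D_{n+1}$ the half-disc $H$ of radius $2$ at the initial point of $\Gamma_{n+1}$, and call the closure of the rest $D'$. On $D'$ the normals of $\Gamma_{n+1}$ lie in level sets of $p_n$, so $p_n=T\circ p_{n+1}$ there. The set $D'$ consists of the strip $1\leq\rho\leq5$ from $v$ to $b$, the strip $-5\leq\rho\leq-1$ from $a$ to $b$, a half-annulus over $b$, and a half-disc over $a$; see Figure~\ref{fig:discs}.

Put $A'=D_n\setminus\Int D'$ and $C'=\{z\in A':|\rho(z)|\leq1,\ p_n(z)>v\}$. Define $h'\colon A'\to S$ to be $(v,+)$ on $C'$, to be $(p_n,-)$ where $\rho\leq-5$, and to be $(p_n,+)$ elsewhere. It is continuous and equals $h_n$ on $\partial D_n$. On the sides $\rho=5,-5,1,-1$ of the two strips, $h_{n+1}$ runs through
$$[a,c]\times\{+\},\qquad [c,b]\times\{+\},\qquad [a,c]\times\{-\},\qquad [c,b]\times\{-\}$$
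respectively. Comparing with the definition of $B_+$, we get $h'=B_+\circ h_{n+1}$ on $\partial D'\cap\partial D_{n+1}$. On the remaining flat end of $D'$ we have $h'=(v,+)$ and $p_n=v$. The fibre of $h'$ over a regular point is a normal segment. The fibre over $(v,+)$ is a rectangle or segment on which $p_n=v$, with the slit $C'$ attached. Every other fibre is path connected, and $p_n$ is constant on it.

It remains to make room for $H$. Let $H'\supset H$ be the concentric half-disc of radius $5/2$. It lies in $\Int D_n$, and by Lemma~\ref{lem:normals} it meets $D'$ only in the flat end. Choose a homeomorphism $\beta\colon A'\to A_n$ which is the identity outside $H'$, maps $H'$ onto $\Cl(H'\setminus H)$, and takes the flat end onto the round side of $H$. Put $C_n=\beta(C')$, and on $A_n$ define
$$\pi_m=T^{n-m}\circ p_n\circ\beta^{-1},\qquad h_m=B_{m,n}\circ h'\circ\beta^{-1}\qquad(m\leq n).$$
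On the round side of $H$ we have $p_{n+1}=a$. So the definitions on consecutive annuli agree on their common boundary, and (a)--(e) hold.

On $K$ put $\pi_m=p_m$. The oscillation of $p_n$ on $H'$ is at most $(3s)^{-n}$. This bounds both $|p_n-p_n\circ\beta^{-1}|$ on $A_n$ and $|p_n-T\circ p_{n+1}|$ on $D_{n+1}$. Summing gives $|\pi_m-T^{n-m}\circ p_n|\leq2\cdot3^{-n}$ on $D_n$, so $\pi_m$ is continuous at the points of $K$. It is constant on the semi-circles of $K$, and hence the whole structure passes to the quotient plane.
\end{proof}

By compactness, if $z_i\in D_{n_i}$ and $n_i\to\infty$, then
\begin{equation}\label{eq:conv}
z_i\to x\in X'\quad\Longleftrightarrow\quad\pi_m(z_i)\to x_m\text{ for every }m.
\end{equation}
By (a) and (b), for $z\in A_n\setminus C_n$ and $m\leq n$,
\begin{equation}\label{eq:tau}
\pi_m(z)=\tau(h_m(z))\quad\text{if }h_j(z)\notin E_{\lambda_j}\text{ for all }m<j\leq n.
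\end{equation}

\section{Prime ends of the embeddings}\label{sec:prime}

Let $\Omega$ be the complement of $X'$ in the sphere. A \emph{prime end} is an equivalence class of nested chains of disjoint crosscuts of $\Omega$ with diameters tending to zero. A sequence or path in $\Omega$ \emph{converges} to it if it is eventually in each domain cut off by the chain. The \emph{impression} $\mathcal I$ of the prime end is the set of planar limit points of sequences converging to it. Its \emph{principal set} $\Pi$ is the intersection of the limit sets of paths converging to it. A point is accessible if and only if it is the principal set of some prime end. For these facts see \cite[Chapter 2]{Pom}.

A prime end is of the \emph{first kind} if $\mathcal I$ is a point, and of the \emph{second kind} if $\Pi$ is a point but $\mathcal I$ is not. Otherwise it is of the \emph{third kind} if $\Pi=\mathcal I$ and of the \emph{fourth kind} if $\Pi\neq\mathcal I$. It is a \emph{simple dense canal} if $\Pi=X'$.

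\begin{definition}
The space of \emph{threads} is
$$\hS=\{(y_n)_{n\geq0}: y_n\in S,\ y_n=B_{\lambda_{n+1}}(y_{n+1})\}.$$
For $n\geq1$ put
$$P_n=\{y\in\hS: y_n\in E_{\lambda_n}\}=\{y\in\hS:y_{n-1}=(v,\lambda_n)\},$$
and let $\Lambda_L=\bigcap_N\Cl\bigcup_{n\geq N}P_n$. For $y\in\hS$ let $J_n(y)$ be the closed interval with endpoints $\tau(y_n)$ and $T(\tau(y_{n+1}))$.
\end{definition}

The coordinates with index less than $n$ are constant on $P_n$, so $\diam P_n\to0$. The interval $J_n(y)$ is a point unless $y_{n+1}\in\Int E_{\lambda_{n+1}}$, in which case its left endpoint is $v$.

\begin{lemma}\label{lem:circle}
The circle of prime ends can be identified homeomorphically with $\hS$ so that a sequence $z_i\in\Omega$ which tends to $X'$ converges to the prime end $y$ if and only if $h_m(z_i)\to y_m$ for every $m$.
\end{lemma}
\begin{proof}
Let $u\in S$ be regular. By (a), (c) and (d) of Proposition~\ref{prop:discs}, $h_n^{-1}(u)$ is a ray which avoids all sets $C_k$. By \eqref{eq:tau}, $\pi_m$ is constant on its part in $D_m$ for each $m\geq n$. By \eqref{eq:conv} it lands at a point $x\in X'$ with $x_n=\tau(u)$.

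Let $V\subset S$ be a closed arc whose endpoints are regular and have different $\tau$-images. The arc $\partial D_n\cap h_n^{-1}(V)$ and the two rays $h_n^{-1}(\partial V)$ form a crosscut $Q_n(V)$ with $\pi_n(Q_n(V))=\tau(V)$. The set
$$U_n(V)=h_n^{-1}(\Int V)\setminus\partial D_n$$
is non-empty, bounded, and open and closed in $\Omega\setminus Q_n(V)$. So it is the domain cut off by this crosscut.

Given $y\in\hS$, choose inductively such arcs $V_n$, of length at most $s^{-2n}$, with $y_n\in\Int V_n$ and $B_{\lambda_{n+1}}(V_{n+1})\subset\Int V_n$. Take all their endpoints over different grand orbits of $T$. The crosscuts $Q_n(V_n)$ are then disjoint and nested. For $m\leq n$ the set $\pi_m(Q_n(V_n))$ has diameter at most $s^{-n}$, so $\diam Q_n(V_n)\to0$ by \eqref{eq:conv}. Thus they define a prime end. Since $B_{m,n}(V_n)$ shrinks to $y_m$ as $n\to\infty$, the sequences converging to this prime end are those in the statement.

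It follows that the prime end depends only on $y$ and determines $y$. Every prime end arises in this way, because a sequence converging to it has a subsequence along which every $h_m$ converges. Finally, if $y'_n\in\Int V_n$, then the chain of $y'$ is eventually in $U_n(V_n)$. So our bijection is continuous, and hence a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s\in(\sqrt2,2)$ and $L\in\{0,1\}^\infty$ be arbitrary, and let $y\in\hS$ be a prime end of $\phi_L(X')$.
\begin{itemize}
\item[(i)] The principal set $\Pi(y)$ is the subcontinuum of $X'$ with projections
\begin{equation}\label{eq:principal}
\pi_m(\Pi(y))=\bigcap_{N\geq m}\Cl\bigcup_{n\geq N}T^{n-m}(J_n(y)),\qquad m\geq0.
\end{equation}
\item[(ii)] The impression $\mathcal I(y)$ is $X'$ if $y\in\Lambda_L$, and is a point otherwise.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Denote the right-hand side of \eqref{eq:principal} by $R_m$. Choose $z_n\in\partial D_n$ with $h_n(z_n)=y_n$. Then $h_n(z_{n+1})=y_n$, so we can join $z_n$ to $z_{n+1}$ as in Proposition~\ref{prop:discs}(e). The $\pi_n$-image of this path is $J_n(y)$. The concatenation of these paths converges to $y$ by Lemma~\ref{lem:circle}, and its limit set has projections $R_m$. A closed subset of $X'$ is the inverse limit of its projections. So it remains to show that the limit set of any path $\gamma$ converging to $y$ has $m$-th projection containing $R_m$. This follows once we prove that
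$$J_n(y)\subset\Cl\pi_n(\gamma\cap D_n)$$
for every $n$ such that $\gamma$ starts outside $D_n$.

The path $\gamma$ meets $Q_n(V)$ whenever $y_n\in\Int V$. This settles the case where $J_n(y)$ is a point. Otherwise let $t$ be a regular interior point of $J_n(y)$, let $t'<c<t''$ be its two preimages, and put $V=[t',t'']\times\{-\lambda_{n+1}\}$. Then $y_{n+1}\in\Int V$, so $\gamma$ is eventually in
$$U=\{z\in C_n:\pi_n(z)>t\}\cup U_{n+1}(V).$$
By Proposition~\ref{prop:discs}(c), the first of these two sets meets $\partial D_{n+1}$ exactly where $h_{n+1}\in\Int V$, and $\pi_n=t$ on its boundary in $A_n$. Also $\pi_n=t$ on the two rays $h_{n+1}^{-1}(\partial V)$. So $U$ is open and $\pi_n=t$ on its boundary in $\Omega$. The path $\gamma$ crosses that boundary. Such $t$ are dense in $J_n(y)$, which proves (i).

(ii) Let $y\in\Lambda_L$, say $P_{n_i}\to y$, and let $x\in X'$. Fix $k$ with $T^k([a,\hat a])=I$. By Proposition~\ref{prop:discs}(b) there are $z_i\in\partial D_{n_i}$ with $h_{n_i}(z_i)\in E_{\lambda_{n_i}}$ and $\pi_{n_i-k}(z_i)=x_{n_i-k}$. They converge to the prime end $y$ by Lemma~\ref{lem:circle} and to the point $x$ by \eqref{eq:conv}. Thus $\mathcal I(y)=X'$.

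Let $y\notin\Lambda_L$. There are $N$ and a neighbourhood $V$ of $y_N$ which is disjoint from $B_{N,j}(E_{\lambda_j})$ for all $j>N$. If $z\in A_n$, $n\geq N$ and $h_N(z)\in V$, then $z\notin C_n$ and $h_j(z)\notin E_{\lambda_j}$ for $N<j\leq n$. By \eqref{eq:tau}, every sequence $z_i$ converging to $y$ satisfies $\pi_m(z_i)\to\tau(y_m)$ for all $m\geq N$. So $\mathcal I(y)$ is a point.
\end{proof}

\section{Accessible points and accessible arc-components}\label{sec:access}

Call a thread $y$ \emph{deep} if $y_n\in\Int E_{\lambda_n}$ for infinitely many $n$, and \emph{shallow} otherwise. If $y$ is shallow, then by Theorem~\ref{thm:main} its principal set is the point $\omega(y)\in X'$ with $\pi_n(\omega(y))=\tau(y_n)$ for all large $n$.

If $y$ is deep, then $y\in\Lambda_L$. Let $n_1<n_2<\dots$ be the indices with $y_n\in\Int E_{\lambda_n}$. The non-degenerate intervals among the $J_n(y)$ are
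$$H_i:=J_{n_i-1}(y)=[v,T^{n_{i+1}-n_i}(v)].$$
The others are forward images of their left endpoints, so \eqref{eq:principal} becomes
\begin{equation}\label{eq:deep}
\pi_m(\Pi(y))=\bigcap_{N>m}\Cl\bigcup_{i\geq N}T^{n_i-1-m}(H_i).
\end{equation}

\begin{corollary}\label{cor:access}
A point $x\in\phi_L(X')$ is accessible if and only if one of the following holds.
\begin{itemize}
\item[(i)] The point $x$ has an itinerary $\ovl w$ such that $\sum_{i\leq n}(w_i-l_i)$ has the same parity for all large $n$ with $x_n<\hat a$.
\item[(ii)] For some deep thread, $T^{n_i-1-m}(H_i)\to\{x_m\}$ for every $m$.
\end{itemize}
If the orbit of $v$ avoids $(v,v+\delta)$ for some $\delta>0$, then every deep thread is a simple dense canal. In that case (ii) does not occur and there is no prime end of the fourth kind.
\end{corollary}
\begin{proof}
We show that (i) describes the points $\omega(y)$. Condition (i) says that there are signs $e_n$ such that, for all large $n$, we have $e_{n-1}=(-1)^{w_n}e_n$, and $e_n=\lambda_n$ whenever $x_n<\hat a$. Then $y_n=(x_n,e_n)$, for large $n$, defines a shallow thread with $\omega(y)=x$.

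Conversely, let $y$ be shallow with $y_n=(x_n,e_n)$ for large $n$. If $x_n=a$, choose $e_n=\lambda_n$. If $x_n=b$, choose $e_n=-e_{n-1}$. If $x_n=c$, choose $w_n$ so that $e_{n-1}=(-1)^{w_n}e_n$. The definition of $B_{\lambda_n}$ gives this relation for all other large $n$, and $e_n=\lambda_n$ whenever $x_n<\hat a$ and $n$ is large. So (i) holds.

Condition (ii) restates \eqref{eq:deep} for $\Pi(y)=\{x\}$. Under the last hypothesis every $H_i$ contains $[v,v+\delta]$. Hence $T^k(H_i)=I$ for a fixed $k$, and \eqref{eq:deep} gives $\Pi(y)=X'$.
\end{proof}

The second assertion below is a case of a theorem of Iliadis \cite{Ili}; we include the short proof. By a \emph{half} of an open arc $W$ we mean a component of the complement in $W$ of a point of $W$.

\begin{proposition}\label{prop:lines}
The map $\omega$ is continuous and injective on each component $W$ of $\hS\setminus\Lambda_L$. Every composant with more than one accessible point contains $\omega(W)$ for exactly one $W$. If every half of $W$ contains infinitely many of the sets $P_n$, then $\omega(W)$ is a dense line, and is a whole composant and a whole arc-component of $X'$.
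\end{proposition}
\begin{proof}
Continuity holds because the impressions on $W$ are points. Suppose that $\omega(y)=\omega(y')=x$ and $y\neq y'$. Then $\{y_n,y_n'\}=\{(x_n,+),(x_n,-)\}$ consists of two points for all large $n$. Neither is interior to the plateau, so $x_n\geq\hat a$ for all large $n$. This is impossible, since $T([\hat a,b])=[a,v]$.

Let $y,y'$ be prime ends whose principal sets are distinct points of a proper subcontinuum $Y$. Take a crosscut $Q$ of $\Omega$ whose ends converge to $y$ and $y'$. It divides the complement of $Y$ into two domains. Since $X'$ is indecomposable, $X'\setminus Y$ is connected, so one of these domains misses $X'$. Hence all prime ends in one of the open arcs between $y$ and $y'$ have impressions in $Y$. That arc misses $\Lambda_L$, and the second assertion follows.

If $y\in P_n$ and $y_n$ is regular, then $\pi_n(\omega(y))=\tau(y_n)$. These values are dense in $[a,\hat a]$, which a fixed iterate of $T$ maps onto $I$. So under the last hypothesis every half of $W$ has dense image in $X'$. Let $Y$ be a proper subcontinuum containing $\omega(y)$, $y\in W$. There is an arc $A\subset\omega(W)$ through $\omega(y)$ with both endpoints outside $Y$. Chainable continua are hereditarily unicoherent and contain no triods. So $A\cap Y$ is connected, and $Y\subset A$, as otherwise $A\cup Y$ would be a triod.
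\end{proof}

\begin{corollary}\label{cor:finite}
If the orbit of $v$ has $N<\infty$ points, then $\#\Lambda_L\leq2N$ for every $L$, and $\#\Lambda_L\leq N$ if $c$ is periodic. Exactly $\#\Lambda_L$ composants have more than one accessible point. Each $y\in\Lambda_L$ is either a simple dense canal, or a second kind prime end whose principal point has all coordinates on the periodic part of the orbit of $v$.
\end{corollary}
\begin{proof}
For $m<n$ the $m$-th coordinate of $P_n$ lies over the orbit of $v$, and so takes at most $2N$ values. Hence for $y\in\Lambda_L$ each $y_m$ equals the $m$-th coordinate of some $P_n$ with $n>m$. This gives $\#\Lambda_L\leq2N$. Together with Proposition~\ref{prop:lines} and Corollary~\ref{cor:access} it also gives the last two assertions.

If $c$ is periodic, then $T^{N-1}(v)=a$, and the point of $S$ over $a$ is in both plateaus. So each $y\in\Lambda_L$ lies in $P_n$ for at least one of any $N$ consecutive indices $n$. For large $n$ the set $P_n$ contains at most one point of $\Lambda_L$, whence $\#\Lambda_L\leq N$.
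\end{proof}

In the next two examples the kneading sequence $\nu$, that is, the forward itinerary of $b$, is periodic, shift-maximal and not a $*$-product. So it belongs to a tent map with periodic $c$ \cite{DGP}; the last letter of the period stands for $c$. The endpoints of $X'$ are then the backward orbits along the critical cycle. Arc-components are composants and are determined by the tails of admissible itineraries, see \cite{BrDi} and \cite[Sections 1 and 4]{AC}.

\begin{example}\label{ex:many}
Let $\nu=((101)^j011)^\infty$ with $j\geq2$, and let $L=(101)^\infty$, which is not admissible. For $0\leq i\leq j$ consider the endpoint $x$ with itinerary $((101)^j011)^\infty(101)^i$. The sum in Corollary~\ref{cor:access}(i) is odd only at the middle letters of the blocks $011$. There $x_n$ is the right preimage of $c$, and it exceeds $\hat a$ because $v>c$. A point $x'$ with the same tail has $|x'_n-x_n|\to0$, so it satisfies (i) as well. We obtain $j+1$ fully accessible dense arc-components.
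\end{example}

\begin{example}\label{ex:endpoint}
Put $p=011$ and $q=0111$. Let $\nu=1(pqqqpq)^\infty$ and $L=(qpqpqq)^\infty$, which is admissible. Let $x$ be the endpoint with itinerary $(pqpqqq)^\infty$. The words $pq$ and $qp$ differ only in their fourth and fifth letters. So the sum in Corollary~\ref{cor:access}(i) is odd only where the forward itinerary of $x_n$ begins with $111pq$ or $111qqpq$. That of $\hat a$ begins with $111qqq$, so $x_n>\hat a$ in both cases. Hence $x$ is accessible although its tail differs from that of $L$. This contradicts the statement in \cite[Section 9.1]{AC} that such endpoints are inaccessible, which we do not use.
\end{example}

{\bf Question.} Can there be more than four fully accessible dense arc-components when $c$ is periodic and $L$ is admissible? This is the part of the question from \cite[Section 11]{AC} which we leave open.

\section{Typical slopes}\label{sec:typical}

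\begin{definition}\label{def:rich}
The slope $s$ is \emph{rich} if for every non-empty open interval $O\subset I$ and each of the two orientations there are $k\geq1$ and an interval $Z\subset I$ such that $v\in\Int Z$, $T^k(v)\in O$, and $T^k\colon Z\to I$ is a homeomorphism with that orientation.
\end{definition}

Brucks and Misiurewicz \cite{BM} proved that the critical orbit is dense in $I$ for almost every $s\in(\sqrt2,2)$. We combine their theorem with a comparison of phase and parameter of the kind used in its proof.

\begin{proposition}\label{prop:rich}
Lebesgue almost every $s\in(\sqrt2,2)$ is rich.
\end{proposition}
\begin{proof}
Conjugate $T_s$ affinely to $f_s(x)=1-s|x|$. The core is now $I_s=[1-s,1]$, the fixed point in it is $r=r(s)=1/(1+s)$, and $v(s)=c_3(s)$, where $c_j(s)=f_s^j(0)$. Fix an orientation and an open interval $O$ with rational endpoints. Let $s_0$ have a dense critical orbit and satisfy $\Cl O\subset\Int I_{s_0}$. For arbitrarily small $\ell>0$ we will find an interval of slopes, of length at least $\ell/C$ and within distance $C\ell$ of $s_0$, which satisfy Definition~\ref{def:rich} for these data. Here $C$ does not depend on $\ell$. By Lebesgue's density theorem, those $s_0$ which fail the definition for these data then form a null set, and there are only countably many data.

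Let $\theta_j$ be the sign of $(f_{s_0}^j)'(v(s_0))$ and put $\Phi_j(s)=v(s)+\sum_{i=1}^j\theta_is^{-i}$. By induction on $n$,
\begin{equation}\label{eq:affine}
f_s^n(v(s)+x)=\theta_ns^n(x+\Phi_n(s)),
\end{equation}
provided that $x+\Phi_j(s)$ has the sign of $\Phi_j(s_0)$ for all $0\leq j<n$. Near $s_0$ the functions $\Phi_j$ converge in $C^1$ to a function $\Phi$.

We claim that $\Phi'(s_0)\neq0$. At $s=s_0$ we have $|c'_{j+1}|\geq s|c_j'|-1$. So $|c_j'|-1/(s-1)$ grows at least like $s^j$ once it is positive. If $s>3/2$ it is positive for $j=3$, since $|c_3'|=2s-1$. If $s\leq3/2$ it is positive for $j=5$, since $|c_5'|=4s^3-3s^2-2s+1>3$. By \eqref{eq:affine}, $c'_{j+3}=\theta_js^j\Phi_j'+jc_{j+3}/s$, and the claim follows.

There are arbitrarily large $n$ such that, at $s_0$,
$$d:=|c_{n+3}-r|<|c_j-r|\qquad\text{for }1\leq j\leq n+2,$$
and $d\to0$ along them. The lap of $f_{s_0}^n|_{I_{s_0}}$ containing $v$ has an image which contains $c_{n+3}$ and has its endpoints among $c_1,\dots,c_{n+2}$. So the interior of this image contains $[r-d,r+d]$. Put $\ell=ds_0^{-n}$, and let $x^*=\pm\ell$ be such that $v+x^*$ is the point of this lap mapped to $r$. Then $x'+\Phi_j(s_0)$ has the sign of $\Phi_j(s_0)$ whenever $j<n$ and $|x'-x^*|\leq\ell$.

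Consider the slopes
$$s=s_0+\frac{x^*+u\ell}{\Phi'(s_0)},\qquad|u|\leq\tfrac14,$$
and let $|x|\leq\ell/2$. By the mean value theorem there is $j_0$ such that
$$|\Phi_j(s)-\Phi_j(s_0)-x^*-u\ell|\leq\ell/4$$
for all $j\geq j_0$ and all large $n$. For $j=n$ the left side is $o(\ell)$. So the sign condition for \eqref{eq:affine} holds for $j_0\leq j<n$, and by continuity it holds for $j<j_0$ when $n$ is large. Since $(s/s_0)^n=1+o(d)$ and $r(s)-r(s_0)=o(d)$, we get, uniformly in $u$ and $x$,
$$f_s^n(v(s)+x)=r(s)+\theta_nd\,(u+x/\ell)+o(d).$$
Thus $f_s^n$ is monotone on $[v(s)-\ell/2,v(s)+\ell/2]$, and the image contains $[r-d/5,r+d/5]$.

Choose $m$ with $12\leq s_0^md<48$ such that $\theta_n(-1)^m$ is the required orientation. As $m\ell\to0$, we have $(s/s_0)^m\to1$. The interval $r+(-s)^{-m}(I_s-r)$ therefore lies in $[r-d/5,r+d/5]$, and $f_s^m$ maps it homeomorphically onto $I_s$ along the decreasing branch. Moreover,
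$$r+(-s)^m(f_s^n(v(s))-r)=r\pm s_0^md\,u+o(1).$$
This point lies in $O$ for all $u$ in a subinterval of $[-\frac14,\frac14]$ of length at least $|O|/100$. The corresponding slopes satisfy Definition~\ref{def:rich} for our data with $k=n+m$.
\end{proof}

\section{$\E$-embeddings with prescribed prime ends}\label{sec:prescribe}

In this section $s$ is rich. We construct $L$ as the itinerary of a point $z\in X'$ with regular coordinates, so that $L$ is admissible. A \emph{stage} is a finite backward orbit $z_0,\dots,z_n$ of regular points, with $n\geq1$. It determines $\lambda_1,\dots,\lambda_n$. The points $\zeta_j=(z_j,\lambda_j)$ satisfy $B_{\lambda_j}(\zeta_j)=\zeta_{j-1}$. The next lemma lets us place one set $P_{n'}$ where we like, while keeping the intermediate sets $P_j$ inside $P_n$.

\begin{lemma}\label{lem:move}
Let $z_0,\dots,z_n$ be a stage and let $V\subset S$ be a non-empty open arc. Put $\xi=(v,-\lambda_n)\in E_{\lambda_n}$. The stage extends to a stage $z_0,\dots,z_{n'}$, with both symbols among $l_{n+1},\dots,l_{n'}$, such that:
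\begin{itemize}
\item[(i)] for $n<j<n'$ the $n$-th coordinate of $P_j$ is $\xi$;
\item[(ii)] the $n$-th coordinate of $P_{n'}$ is a point $u\in V\setminus\{\xi\}$;
\item[(iii)] $z_{n'-1}>v$, and $B_{n,n'-1}$ maps $[v,z_{n'-1}]\times\{\lambda_{n'-1}\}$ homeomorphically onto the arc from $u$ to $\zeta_n$ which avoids $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $V$ contains neither $\xi$ nor $\zeta_n$. For $j\geq n$ put $Y_j=B_{n,j}^{-1}(S\setminus\{\xi\})$, an open arc containing $\zeta_j$. As long as (i) holds up to $j$, the map $B_{n,j}$ is injective on $Y_j$ and multiplies length there by $s^{j-n}$.

First, for $n<j\leq m$, let $z_j$ be the preimage of $z_{j-1}$ in $[c,b]$. Then $\lambda_j=-\lambda_{j-1}$, so $B_{\lambda_j}$ maps its plateau to $(v,-\lambda_{j-1})\in E_{\lambda_{j-1}}$. This gives (i) for $j\leq m$. As $m\to\infty$, the point $z_m$ tends to the fixed point of $T$ in $(a,b)$ and the length of $Y_m$ tends to zero. Fix $m>n$ with $Y_m\subset(a,b)\times\{\lambda_m\}$. Then $B_{n,m}^{-1}(V)=O\times\{\lambda_m\}$, where $O$ is an open interval on one side of $z_m$.

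Next take $k$ and $Z$ for this $O$ from Definition~\ref{def:rich}. Choose the orientation so that the preimage $z_{m+k}$ of $z_m$ in $Z$ lies to the right of $v$. For $m\leq j\leq m+k$ put $z_j=T^{m+k-j}(z_{m+k})$ and $Z_j=T^{m+k-j}(\Int Z)$. For $j>m$ the interval $Z_j$ lies on the same side of $c$ as $z_j$. Hence $B_{\lambda_j}$ maps $Z_j\times\{\lambda_j\}$ onto $Z_{j-1}\times\{\lambda_{j-1}\}$. The former set misses the plateau, so it is the full preimage of the latter. Inductively $Y_j\subset Z_j\times\{\lambda_j\}$. Thus $Y_j\cap E_{\lambda_j}=\emptyset$, which is (i) for $j\leq m+k$.

Finally put $n'=m+k+1$, and let $z_{n'}$ be the preimage of $z_{n'-1}>v$ in $[a,c]$. Then $\lambda_{n'}=\lambda_{n'-1}$, so the $m$-th coordinate of $P_{n'}$ is $(T^k(v),\lambda_m)\in O\times\{\lambda_m\}$. This gives (ii). The arc $Y_{n'-1}\subset Z\times\{\lambda_{n'-1}\}$ contains $(v,\lambda_{n'-1})$ and $\zeta_{n'-1}$, which gives (iii).
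\end{proof}

The set $\Lambda_L$ is always closed and non-empty. For rich slopes there is no other restriction on it.

\begin{theorem}\label{thm:realize}
Let $s$ be rich, as almost every slope is, and let $F$ be a non-empty closed subset of the unit circle $\mathbb S^1$. There are a non-standard $\E$-embedding $\phi_L$, with $L$ admissible, and a homeomorphism $\chi$ from the circle of prime ends of $\phi_L(X')$ onto $\mathbb S^1$ such that:
\begin{itemize}
\item[(i)] the prime ends in $\chi^{-1}(F)$ have impression $X'$, and all others are of the first kind;
\item[(ii)] the components of $\mathbb S^1\setminus F$ correspond bijectively to the composants with more than one accessible point, and each of these composants is a fully accessible dense line.
\end{itemize}
In particular, the number of fully accessible dense arc-components can be any of $0,1,2,\ldots,\aleph_0$.
\end{theorem}
\begin{proof}
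Choose open arcs $G_i\subset\mathbb S^1$ with $\diam G_i\to0$ which accumulate exactly on $F$, such that every half of every component of $\mathbb S^1\setminus F$ contains infinitely many of them. For instance, at step $k$ list short arcs around a finite $1/k$-dense subset of $F$, and short arcs inside each of the first $k$ components within $1/k$ of either end.

We construct stages of lengths $n_1<n_2<\dots$, finite sets $M_i\subset S$ of regular points, regarded as $n_i$-th coordinates, and injections $\chi_i\colon M_i\to\mathbb S^1$ which preserve cyclic order. Start with any stage and $M_1=\emptyset$. At step $i$, first enlarge $M_i$ and extend $\chi_i$ so that $M_i$ has at least three points and is $s^{-2n_i}$-dense in $S$, while $\chi_i(M_i)$ is $1/i$-dense and contains the endpoints of $G_i$. This is possible because regular points are dense. Let $V_i\subset S$ be the open arc with endpoints in $M_i$ which corresponds to $G_i$. Apply Lemma~\ref{lem:move} to $V_i$ and put $n_{i+1}=n'$. Let $M_{i+1}=B_{n_i,n_{i+1}}^{-1}(M_i)$ and $\chi_{i+1}=\chi_i\circ B_{n_i,n_{i+1}}$. Regular points have unique regular preimages, so $\chi_{i+1}$ is again an order preserving injection.

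The resulting $L$ is admissible and not eventually constant. Each point of $M_i$ is the $n_i$-th coordinate of exactly one thread. These threads are dense in $\hS$, because $B_{m,n_i}(M_i)$ is $s^{-n_i}$-dense in $S$. The coordinate projections of the circle $\hS$ are monotone, and the bonding maps have degree one. So the $\chi_i$ define a cyclic order preserving bijection between dense subsets of $\hS$ and $\mathbb S^1$. It extends to a homeomorphism $\chi$.

By Lemma~\ref{lem:move}(i) at step $i+1$ and Lemma~\ref{lem:move}(ii) at step $i$,
$$P_j\subset P_{n_{i+1}}\subset\{y:y_{n_i}\in V_i\}=\chi^{-1}(G_i)\qquad\text{for }n_{i+1}\leq j<n_{i+2}.$$
Hence $\chi(\Lambda_L)=F$, and every half of every component of $\hS\setminus\Lambda_L$ contains infinitely many sets $P_j$. Now apply Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:lines}.
\end{proof}

\begin{theorem}\label{thm:fourth}
Let $s$ be rich, as almost every slope is. There is an admissible $L$ such that $\phi_L(X')$ has a prime end of the fourth kind. Its principal set is an arc and its impression is $X'$.
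\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:move} repeatedly, passing from a stage of length $n_i$ to one of length $n_{i+1}$ by means of an arc
$$V_i\subset(a,\min\{c,v\})\times\{-\lambda_{n_i}\}.$$
Write $u_i=(t_i,-\lambda_{n_i})$ for the point in (ii) of the lemma, and put $H_i=[v,T(t_i)]$. The first stage and $V_1$ are arbitrary.

Since $t_i<v$, the arc from $u_i$ to $\zeta_{n_i}$ which avoids $(v,-\lambda_{n_i})$ begins with $[a,t_i]\times\{-\lambda_{n_i}\}$. By (i) of the lemma its preimages meet no plateau at the intermediate levels, so $\tau$ carries the circle maps to $T$ along them. By (iii) there is therefore an interval $H'_{i+1}$ with left endpoint $v$ which $T^{n_{i+1}-n_i-1}$ maps homeomorphically onto $[a,t_i]$. Then $T^{n_{i+1}-n_i}$ maps it homeomorphically onto $H_i$. Choose $V_{i+1}$ so that every possible value of $t_{i+1}$ gives
$$(1-2^{-i})|H'_{i+1}|<|H_{i+1}|<|H'_{i+1}|.$$
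As $|H_{i+1}|=s(t_{i+1}-a)$ and $|H'_{i+1}|<|H_i|$, this prescribes an open interval of values in $(a,t_i)$, and the induction continues.

The sets $P_{n_i}$ are nested, and their intersection is a thread $y$ with $y_{n_i}=u_i$. It lies in no $P_j$ with $n_i<j<n_{i+1}$. So $y$ is deep and, from $n_1$ on, the $n_i$ and $H_i$ are those of \eqref{eq:deep}. In particular $\mathcal I(y)=X'$. Each map $T^{n_{i+1}-n_i}$ embeds $H_{i+1}$ in $H_i$, so \eqref{eq:deep} gives
$$\pi_{n_i-1}(\Pi(y))=\bigcap_{j\geq i}T^{n_j-n_i}(H_j)\subset H_i.$$
This is an interval of length at least $|H_i|\prod_{j\geq i}(1-2^{-j})>0$. The bonding maps between these intervals are injective, so $\Pi(y)$ is a non-degenerate arc.
\end{proof}

\begin{remark}
If in this proof we require $|H_{i+1}|<\frac12|H'_{i+1}|$ instead, then $\Pi(y)$ is a point. So case (ii) of Corollary~\ref{cor:access} also occurs for almost every slope.
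\end{remark}

\end{document}
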